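\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Old}{\mathsf{O}}
\newcommand{\Young}{\mathsf{Y}}
\newcommand{\emp}{\varnothing}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\convp}{\overset{\prob}{\longrightarrow}}

\title{A short proof of the percolation phase transition\\ on preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a preferential attachment graph with $m\ge2$ edges per vertex and attachment weights equal to degree plus $\delta$. Hazra, van der Hofstad and Ray proved a law of large numbers for the largest component after bond percolation. They showed that there is a giant, and that it is unique, exactly when the retention probability exceeds
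\[
\pi_c=\frac{\max\{\delta,0\}}{2\big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}\big)}.
\]
We give a short proof of their full theorem, starting from local convergence to the P\'olya point tree.

The proof has three steps. First, the last $\vep n$ vertices merge the large components formed before them. This gives the law of large numbers without graph expansion and without continuity of the survival probability. Second, an explicit test function shows that the root cluster of the tree has finite mean size for $\pi\le\pi_c$. Third, for $\pi>\pi_c$ and every $\delta>-m$, a Riccati inequality forces the mean cluster size to be infinite, and scaling then yields a supercritical Galton--Watson process inside the cluster.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
For a graph $G$ and $\pi\in[0,1]$, declare each edge \emph{open} with probability $\pi$, independently, and let $G(\pi)$ be the spanning subgraph of open edges. We ask when $G(\pi)$ has a component of linear size, and how large that component is, when $G$ is grown by preferential attachment.

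For attachment proportional to degree, Bollob\'as and Riordan \cite{BR03} showed that the giant is robust under random failures. Dereich and M\"orters \cite{DM13} found the threshold and the size of the giant in a variant with random out-degrees. With fixed out-degrees, the local limit is the P\'olya point tree of Berger, Borgs, Chayes and Saberi \cite{BBCS14}; see also \cite{GHHR,vdH2}. Alimohammadi, Borgs and Saberi \cite{ABS23} proved that the local limit of a sequence of large-set expanders determines the size of the giant, and applied this to the case $\delta=0$.

Hazra, van der Hofstad and Ray \cite{HHR} settled the problem for all $\delta>-m$. Theirs is the only earlier proof that we know of; see also the thesis \cite{Ray24} and the survey \cite{vdH25}. They establish large-set expansion and invoke \cite{ABS23} to pass to the tree. For $\delta>0$ they compute the spectral radius of the mean offspring operator. They then prove extinction by a supermartingale argument, and survival by a spine decomposition, which needs a Kesten--Stigum theorem and a fractional moment estimate. A separate construction handles $\delta\le0$.

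This paper gives an elementary proof of the same theorem. As in \cite{HHR}, local convergence is taken as known. The only other results that we use are the Efron--Stein inequality and the survival criterion for Galton--Watson processes.

\subsection{The models}
Fix an integer $m\ge2$ and a real number $\delta>-m$. The multigraphs $G_n$, with vertex sets $[n]=\{1,\dots,n\}$, are grown from a fixed finite multigraph $G_2$. Each vertex $v\ge3$ brings $m$ edges and attaches them one at a time. The other endpoint of its $j$-th edge is chosen from $[v]$ with probability proportional to a weight. Write $d_u$ for the degree of $u$ just before this choice, with loops counted twice. Every $u<v$ has weight $d_u+\delta$, and $v$ itself has weight
\[
d_v+1+j\delta/m\ \text{ in model (a)},\qquad
d_v+(j-1)\delta/m\ \text{ in model (b)},\qquad
0\ \text{ in model (d)}.
\]
These are the three models of \cite{HHR}.\footnote{The term $+1$ in model (a) is as in \cite{GHHR}, and agrees with the normalising constant in \cite{HHR}.} The degrees in $G_2$ are understood to be such that the weights define probabilities. It is also assumed in \cite{HHR} that one of these degrees is at most $m$, but our arguments do not use this.

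The total weight is $O(v)$, and each $u$ with $3\le u<v$ has weight at least $m+\delta>0$. Hence there is a constant $c>0$ such that, in all three models,
\begin{equation}\label{eq:lower}
\prob\big(\text{the $j$-th edge of $v$ attaches to $u$}\mid\text{all earlier edges}\big)\ge \frac cn
\qquad\text{for }3\le u<v\le n .
\end{equation}

\subsection{Main results}
Let $\Ccal_1^{(n)}(\pi)$ and $\Ccal_2^{(n)}(\pi)$ be the largest and second largest components of $G_n(\pi)$. Let $\Cl(\pi)$ be the open cluster of the root in the P\'olya point tree, which is defined in Section~\ref{sec:ppt}, and put $\zeta(\pi)=\prob(|\Cl(\pi)|=\infty)$.

\begin{Theorem}[Percolation phase transition \cite{HHR}]\label{thm:main}
Let $m\ge2$ and $\delta>-m$. In each of the models {\rm(a)}, {\rm(b)} and {\rm(d)}, and for every $\pi\in[0,1]$,
\begin{equation}\label{eq:lln}
\frac{|\Ccal_1^{(n)}(\pi)|}{n}\convp\zeta(\pi)
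\qquad\text{and}\qquad
\frac{|\Ccal_2^{(n)}(\pi)|}{n}\convp0
\end{equation}
under the joint law of the graph and the percolation. Moreover, $\zeta(\pi)>0$ if and only if $\pi>\pi_c$, where
\begin{equation}\label{eq:pic}
\pi_c=\frac{\max\{\delta,0\}}{2\lambda},
\qquad
\lambda=m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)} .
\end{equation}
\end{Theorem}

\paragraph{Observations and discussions.}
\begin{enumerate}
\item The attachment rule enters the proof only through \eqref{eq:lower} and the local limit. The theorem therefore holds for any other rule with $m$ edges per new vertex that satisfies \eqref{eq:lower} and Theorem~\ref{thm:local} below.
\item The proof gives more than extinction at criticality. The mean size of $\Cl(\pi_c)$ is finite, with the explicit bound \eqref{eq:susc}.
\end{enumerate}

\section{Overview of proof of Theorem~\ref{thm:main}}

\subsection{The P\'olya point tree and local convergence}\label{sec:ppt}
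Put $\chi=(m+\delta)/(2m+\delta)\in(0,1)$. The P\'olya point tree is a multi-type branching process. The type $(x,s)$ of a node consists of an \emph{age} $x\in(0,1]$, to be read as a birth time, and a \emph{label} $s\in\{\emp,\Old,\Young\}$. The root has label $\emp$ and a uniform age. Each label carries two parameters:
\[
\begin{array}{c|ccc}
s&\emp&\Old&\Young\\ \hline
m_s&m&m&m-1\\
\gamma_s&m+\delta&m+1+\delta&m+\delta
\end{array}
\]
Given their types, nodes reproduce independently. A node of type $(x,s)$ has two independent families of children.
\begin{itemize}
\item It has $m_s$ children with label $\Old$. Their ages are independent, with density $\chi x^{-\chi}y^{\chi-1}$ for $y\in(0,x)$.
\item It has children with label $\Young$ whose ages form a Poisson process on $(x,1]$ with intensity $\Gamma(1-\chi)x^{\chi-1}y^{-\chi}\,dy$. Here $\Gamma$ is a fresh Gamma variable with shape $\gamma_s$ and rate $1$, so that $\E[\Gamma]=\gamma_s$.
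\end{itemize}

Write $B_r^{(n)}(v)$ for the ball of radius $r$ around $v$ in $G_n$, viewed as a rooted multigraph, and $B_r$ for the ball of radius $r$ around the root of the tree. The following result originates in \cite{BBCS14}. For the present models it is part of the main theorem of \cite{GHHR}; see also \cite[Chapter~5]{vdH2}.

\begin{Theorem}[Local convergence \cite{BBCS14,GHHR,vdH2}]\label{thm:local}
In models {\rm(a)}, {\rm(b)} and {\rm(d)}, for every $r\ge1$ and every finite rooted tree $t$,
\[
\frac1n\,\#\{v\in[n]\colon B_r^{(n)}(v)\simeq t\}\convp\prob(B_r\simeq t),
\]
where $\simeq$ denotes rooted isomorphism.
\end{Theorem}

\subsection{Proof strategy}
We prove three propositions, none of which depends on the others.

\begin{Proposition}[Size and uniqueness of the giant]\label{prop:giant}
The limits in \eqref{eq:lln} hold for every $\pi\in[0,1]$.
\end{Proposition}

\begin{Proposition}[Finite mean at criticality]\label{prop:sub}
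If $\delta>0$, then $\E|\Cl(\pi_c)|<\infty$.
\end{Proposition}

\begin{Proposition}[Supercriticality]\label{prop:super}
For every $\delta>-m$ and $\pi\in(\pi_c,1]$, we have $\zeta(\pi)>0$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:giant} and~\ref{prop:super}, it remains to show that $\zeta(\pi)=0$ for $\pi\le\pi_c$. For $\delta>0$ this follows from Proposition~\ref{prop:sub} and monotonicity in $\pi$. For $\delta\le0$ it only says that $\zeta(0)=0$.
\end{proof}

\subsection{Discussion of the ingredients}
The proof of Proposition~\ref{prop:giant} is a sprinkling argument. Its union bound over ways of splitting the large components is classical \cite{AKS82}, and is also used in \cite{ABS23}. The upper bound by local convergence is standard \cite{vdH21}. The saving comes from sprinkling new vertices at a fixed value of $\pi$. By \eqref{eq:lower}, these vertices join any two sets of linear size, so expansion is not needed. The graph before their arrival has the same local limit as the graph afterwards, so continuity of $\zeta$ is not needed either. Riordan and Warnke \cite{RW12} pass from local to global convergence for Achlioptas processes in a similar spirit, by running the process slightly longer. Young vertices serve as connectors in preferential attachment graphs in \cite{DHH10,JM17}.

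The test function in Proposition~\ref{prop:sub} is the eigenfunction found in \cite{HHR} for the tree with unbounded ages, where it is used in a supermartingale argument adapted from \cite{DM13}. We apply it to the tree with ages at most $1$ and keep the boundary term. That term settles the critical case directly.

In Proposition~\ref{prop:super}, looking at every $k$-th generation to find a Galton--Watson process is a standard device for branching random walks \cite{Kin75,Big76}. The Riccati substitution comes from classical oscillation theory. The idea of reading off the threshold of a growing graph from a quadratic governing mean cluster sizes appears, for a different model, in \cite{CHKNS}.

\subsection{Organisation of the article}
Section~\ref{sec:giant} treats the finite graphs and proves Proposition~\ref{prop:giant}. Section~\ref{sec:tree} treats the tree and proves Propositions~\ref{prop:sub} and~\ref{prop:super}.

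\section{Size and uniqueness of the giant}\label{sec:giant}
Fix $\pi$, and decide whether each edge is open when it is created. Then $G_N(\pi)$ is a subgraph of $G_n(\pi)$ for $N\le n$, and \eqref{eq:lower} still holds if we also condition on the states of the earlier edges. We write whp for ``with probability tending to one''.

Let $Z_K(n)$ be the number of vertices of $G_n(\pi)$ in components of size at least $K$. Put $\zeta_K=\prob(|\Cl(\pi)|\ge K)$, so that $\zeta_K\downarrow\zeta(\pi)$ as $K\to\infty$.

\begin{Lemma}[Vertices in large components]\label{lem:count}
For each fixed $K$, we have $Z_K(n)/n\convp\zeta_K$.
\end{Lemma}

\begin{proof}
Whether the component of $v$ has at least $K$ vertices is determined by the open edges of $B_K^{(n)}(v)$. Thus $\E[Z_K(n)\mid G_n]=\sum_v\varphi(B_K^{(n)}(v))$ for a $[0,1]$-valued function $\varphi$ with $\E[\varphi(B_K)]=\zeta_K$. The limits in Theorem~\ref{thm:local} sum to one over $t$, so $\E[Z_K(n)\mid G_n]/n\convp\zeta_K$.

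By the Efron--Stein inequality, a function of $M$ independent variables has variance at most $Mb^2/2$ if changing one variable changes it by at most $b$. Switching the state of one edge changes $Z_K(n)$ by at most $2K$. Hence $\operatorname{Var}(Z_K(n)\mid G_n)\le 2K^2|E(G_n)|=O(n)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Fix $\vep\in(0,1)$. For every $K$ we have $|\Ccal_1^{(n)}(\pi)|+|\Ccal_2^{(n)}(\pi)|\le Z_K(n)+2K$. Taking $K$ large in Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:upper}
|\Ccal_1^{(n)}(\pi)|+|\Ccal_2^{(n)}(\pi)|\le(\zeta(\pi)+\vep)n\qquad\text{whp}.
\end{equation}
Since $\vep$ is arbitrary, both limits in \eqref{eq:lln} follow once we show that $|\Ccal_1^{(n)}(\pi)|\ge(\zeta(\pi)-4\vep)n$ whp. For this we may assume $\pi>0$. With $c$ as in \eqref{eq:lower}, set
\[
q=(\pi c\vep/2)^2,\qquad K=\lceil 1/(q\vep)\rceil,\qquad N=\lfloor(1-\vep)n\rfloor .
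\]

Condition on the percolated process up to time $N$. Call a component of $G_N(\pi)$ \emph{large} if it has at least $K$ vertices, and let $L$ be the union of the large components. A \emph{split} is a partition of $L$ into two sets $A$ and $B$, each a union of large components, with $|A|,|B|\ge\vep n$. There are at most $n/K$ large components, and so at most $2^{n/K}$ splits.

A vertex $v\in(N,n]$ \emph{bridges} the split $(A,B)$ if its first edge goes to $A$, its second edge goes to $B$, and both are open. For large $n$, each of $A$ and $B$ contains at least $\vep n/2$ vertices other than $1$ and $2$. By \eqref{eq:lower}, each $v$ bridges a given split with conditional probability at least $q$, whatever happened before its arrival. The probability that some split is never bridged is therefore at most
\[
2^{n/K}(1-q)^{\vep n}\le(2/\e)^{q\vep n}\longrightarrow0 .
\]

If every split is bridged, then $|\Ccal_1^{(n)}(\pi)|\ge|L|-2\vep n$. Indeed, suppose not. Take the intersections of $L$ with the components of $G_n(\pi)$, and add them one at a time to a set $A$, stopping as soon as $|A|\ge\vep n$. Then
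\[
|A|<\vep n+|\Ccal_1^{(n)}(\pi)|<|L|-\vep n .
\]
So $(A,L\setminus A)$ is a split whose sides are not connected in $G_n(\pi)$, a contradiction.

Finally, Lemma~\ref{lem:count} gives $|L|/n=Z_K(N)/n\convp(1-\vep)\zeta_K\ge\zeta(\pi)-\vep$. Hence $|\Ccal_1^{(n)}(\pi)|\ge(\zeta(\pi)-4\vep)n$ whp.
\end{proof}

\section{The local limit and percolation threshold}\label{sec:tree}
Let $h_s(x)\in[0,\infty]$ be a measurable function of the type. By the definition of the tree, the expected sum of $h$ over the children of a node of type $(x,s)$ is
\begin{equation}\label{eq:T}
(\bfT h)_s(x)=m_sU_h(x)+\gamma_sV_h(x),
\end{equation}
where
\begin{equation}\label{eq:UV}
U_h(x)=\chi x^{-\chi}\int_0^x y^{\chi-1}h_\Old(y)\,dy,
\qquad
V_h(x)=(1-\chi)x^{\chi-1}\int_x^1y^{-\chi}h_\Young(y)\,dy .
\end{equation}
By the branching property, $\pi^k(\bfT^kh)_s(x)$ is the expected sum of $h$ over the descendants that lie $k$ generations below the node and are joined to it by an open path.

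The threshold comes from the quadratic
\[
Q(z)=m(m-1)+2m(m+\delta)z+(m+\delta)(m+1+\delta)z^2,
\]
whose three coefficients are positive because $m\ge2$. By the inequality of arithmetic and geometric means, $Q(z)\ge2\lambda z$ for $z\ge0$, with equality at
\[
z_*=\sqrt{\frac{m(m-1)}{(m+\delta)(m+1+\delta)}} .
\]
In particular, by \eqref{eq:pic} and for either sign of $\delta$,
\begin{equation}\label{eq:amgm}
\delta z\le\pi_cQ(z)\qquad\text{for all }z\ge0 .
\end{equation}

\subsection{Subcritical and critical regime}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Let $f_s(x)=(m_s+\gamma_sz_*)x^{-1/2}$. From the definitions of $z_*$ and $\lambda$,
\[
(m+\delta)(m_\Old+\gamma_\Old z_*)=\lambda,
\qquad
m(m_\Young+\gamma_\Young z_*)=\lambda z_* .
\]
Since $\delta>0$, we have $\chi>\frac12$, with $\chi/(\chi-\frac12)=2(m+\delta)/\delta$ and $(1-\chi)/(\chi-\frac12)=2m/\delta$. The integrals in \eqref{eq:UV} are therefore
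\[
U_f(x)=\frac{2\lambda}{\delta}\,x^{-1/2},
\qquad
V_f(x)=\frac{2\lambda}{\delta}\,z_*\big(x^{-1/2}-x^{\chi-1}\big).
\]
Put $\eta=(m+\delta)z_*>0$. As $\pi_c=\delta/(2\lambda)$ and $x^{\chi-1}\ge1$, we obtain, for all three labels,
\[
\pi_c(\bfT f)_s(x)=f_s(x)-\gamma_sz_*x^{\chi-1}\le f_s(x)-\eta .
\]
Iterating $f\ge\eta+\pi_c\bfT f$ gives $f\ge\eta\sum_{k\ge0}\pi_c^k\bfT^k\mathbf 1$. Averaging over the age of the root,
\begin{equation}\label{eq:susc}
\E|\Cl(\pi_c)|=\int_0^1\sum_{k\ge0}\pi_c^k(\bfT^k\mathbf 1)_\emp(x)\,dx
\le\frac1\eta\int_0^1f_\emp(x)\,dx=2+\frac{2m}{\eta},
\end{equation}
which is finite.
\end{proof}

\subsection{Supercritical regime}
Now let $\delta>-m$ be arbitrary. Let $g$ be the indicator of the label $\Old$, and put $a_k=(\bfT^kg)_\Old(1)$. This is the expected number of nodes with label $\Old$ that lie $k$ generations below a node of type $(1,\Old)$.

\begin{Lemma}[Divergence of the mean]\label{lem:diverge}
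If $p>\pi_c$, then $\sum_{k\ge0}p^ka_k=\infty$.
\end{Lemma}

\begin{proof}
Let $h=\sum_{k\ge0}p^k\bfT^kg$, and write $U=U_h$ and $V=V_h$. By monotone convergence and \eqref{eq:T},
\begin{equation}\label{eq:fixed}
h_s=g_s+p\,(m_sU+\gamma_sV).
\end{equation}
Suppose that the series in the lemma, which equals $h_\Old(1)$, is finite.

We first check that $U$ and $V$ can be differentiated. By \eqref{eq:fixed}, $U(1)<\infty$. Thus $U$ is finite and continuous on $(0,1]$, and $h_\Old$ is finite almost everywhere. By \eqref{eq:fixed} again, $V$ is finite almost everywhere. The integral defining $V$ is monotone in $x$, so $V$ is finite and continuous on all of $(0,1]$. Now \eqref{eq:fixed} shows that $h$ is continuous. Hence $U$ and $V$ are continuously differentiable, and \eqref{eq:UV} gives
\[
(2m+\delta)\,xU'=(m+\delta)(h_\Old-U),
\qquad
(2m+\delta)\,xV'=-m(h_\Young+V).
\]

Since $h_\Old\ge1$, we have $U\ge1$. So $z=V/U$ is finite and non-negative on $(0,1]$, with $z(1)=0$. By \eqref{eq:fixed}, $h_s/U\ge p(m_s+\gamma_sz)$. Therefore
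\begin{align*}
-(2m+\delta)\,xz'
&=m\,\frac{h_\Young}{U}+(m+\delta)z\,\frac{h_\Old}{U}-\delta z\\
&\ge pm\big(m-1+(m+\delta)z\big)+p(m+\delta)z\big(m+(m+1+\delta)z\big)-\delta z\\
&=pQ(z)-\delta z\\
&\ge(p-\pi_c)Q(z),
\end{align*}
where the last step is \eqref{eq:amgm}. Divide this Riccati inequality by $(2m+\delta)xQ(z)$ and integrate from $x$ to $1$. For every $x\in(0,1]$ we get
\[
\frac{p-\pi_c}{2m+\delta}\,\log\frac1x
\le\int_0^{z(x)}\frac{dw}{Q(w)}
\le\int_0^\infty\frac{dw}{Q(w)} .
\]
The last integral is finite, because $Q$ is a quadratic with positive coefficients. Letting $x\downarrow0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
There is a $k\ge1$ with $\pi^ka_k>1$. Otherwise $\sum_kp^ka_k\le\sum_k(p/\pi)^k<\infty$ for $p\in(\pi_c,\pi)$, contrary to Lemma~\ref{lem:diverge}. Fix such a $k$.

Let $\omega$ be a node of type $(x,\Old)$. An \emph{heir} of $\omega$ is a node with label $\Old$ that lies $k$ generations below $\omega$ and is joined to $\omega$ by an open path on which all ages are at most $x$.

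The law of the number of heirs does not depend on $x$. To see this, take the subtree of $\omega$, delete every node of age greater than $x$ together with its descendants, and divide all remaining ages by $x$. The two offspring measures in Section~\ref{sec:ppt} are unchanged when the ages of parent and child are multiplied by the same constant, and the cut-off at $x$ becomes the cut-off at $1$. The result is thus distributed as the subtree of a node of type $(1,\Old)$. In particular, the mean number of heirs is $\pi^ka_k>1$.

By the branching property, the heirs of $\omega$, their heirs, and so on form a single-type Galton--Watson process inside the open cluster of $\omega$. Its mean offspring exceeds one, so it survives with some probability $\theta>0$ that does not depend on $x$. Take $\omega$ to be the first child of the root with label $\Old$. The edge from the root to $\omega$ is open with probability $\pi$, independently of the subtree of $\omega$. Hence $\zeta(\pi)\ge\pi\theta>0$.
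\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS82}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
Largest random component of a $k$-cube.
\emph{Combinatorica} 2 (1982), 1--7.

\bibitem{ABS23}
Y.~Alimohammadi, C.~Borgs and A.~Saberi.
Locality of random digraphs on expanders.
\emph{Ann. Probab.} 51 (2023). arXiv:2103.09952.

\bibitem{BBCS14}
N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi.
Asymptotic behavior and distributional limits of preferential attachment graphs.
\emph{Ann. Probab.} 42 (2014), 1--40.

\bibitem{Big76}
J.~D.~Biggins.
The first- and last-birth problems for a multitype age-dependent branching process.
\emph{Adv. Appl. Probab.} 8 (1976), 446--459.

\bibitem{BR03}
B.~Bollob\'as and O.~Riordan.
Robustness and vulnerability of scale-free random graphs.
\emph{Internet Math.} 1 (2003), 1--35.

\bibitem{CHKNS}
D.~S.~Callaway, J.~E.~Hopcroft, J.~M.~Kleinberg, M.~E.~J.~Newman and S.~H.~Strogatz.
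Are randomly grown graphs really random?
\emph{Phys. Rev. E} 64 (2001), 041902.

\bibitem{DM13}
S.~Dereich and P.~M\"orters.
Random networks with sublinear preferential attachment: the giant component.
\emph{Ann. Probab.} 41 (2013), 329--384.

\bibitem{DHH10}
S.~Dommers, R.~van der Hofstad and G.~Hooghiemstra.
Diameters in preferential attachment models.
\emph{J. Stat. Phys.} 139 (2010), 72--107.

\bibitem{GHHR}
A.~Garavaglia, R.~S.~Hazra, R.~van der Hofstad and R.~Ray.
Universality of the local limit of preferential attachment models.
arXiv:2212.05551.

\bibitem{HHR}
R.~S.~Hazra, R.~van der Hofstad and R.~Ray.
Percolation on preferential attachment models.
arXiv:2312.14085.

\bibitem{vdH21}
R.~van der Hofstad.
The giant in random graphs is almost local.
arXiv:2103.11733.

\bibitem{vdH2}
R.~van der Hofstad.
\emph{Random Graphs and Complex Networks, Volume 2}.
Cambridge University Press, 2024.

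\bibitem{vdH25}
R.~van der Hofstad.
Percolation on random graphs.
arXiv:2512.15673.

\bibitem{JM17}
E.~Jacob and P.~M\"orters.
Robustness of scale-free spatial networks.
\emph{Ann. Probab.} 45 (2017), 1680--1722.

\bibitem{Kin75}
J.~F.~C.~Kingman.
The first birth problem for an age-dependent branching process.
\emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem{Ray24}
R.~Ray.
\emph{Stochastic processes on preferential attachment models}.
PhD thesis, arXiv:2411.14111.

\bibitem{RW12}
O.~Riordan and L.~Warnke.
Achlioptas process phase transitions are continuous.
\emph{Ann. Appl. Probab.} 22 (2012), 1450--1464.

\end{thebibliography}

\end{document}
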